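\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\saw}[1]{\langle #1\rangle}

\title[Extrapolated trees for the American put]{Binomial trees for the American put:
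a fractional error expansion and the exact order of extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of Richardson extrapolation for binomial prices of the American put
on a stock without dividends. For the Cox--Ross--Rubinstein tree, with or without smoothing,
and for other trees whose nodes cross the exercise boundary transversally, we expand the error
with a remainder $n^{-3/2}(\log n)^C$. The term that follows $1/n$ has order $n^{-5/4}$.
Its coefficient is explicit, involves $\zeta(5/2)$, and never vanishes. Once the strike is
aligned with the nodes, the usual extrapolations therefore have order exactly $5/4$, while a
combination of three trees reaches order $3/2$ up to a logarithmic factor. We also locate the
exercise boundary of the tree within $n^{-1}(\log n)^C$.
\end{abstract}

\maketitle

\section{Introduction}

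Fix $r,\sigma,T>0$ and a real Brownian motion $W$. This paper concerns the optimal stopping problem
\begin{equation}\label{eq:u}
X^x_s=x+\mu s+W_s,\qquad
u(t,x)=\sup_{\tau\le t}\E\big[e^{-r\tau}g^+(X^x_\tau)\big],
\end{equation}
where $\mu=r/\sigma-\sigma/2$ and $g(x)=1-e^{\sigma x}$. With $P=u(T,x_0)$, the Black--Scholes
price of the American put with strike $K$, maturity $T$ and spot $Ke^{\sigma x_0}$ is $KP$.
The variable $t$ is the time to maturity, and $u$ solves the obstacle problem
\[
\min\{\partial_tu-\cL u,\;u-g\}=0,\qquad u(0,\cdot)=g^+,\qquad
\cL=\tfrac12\partial_x^2+\mu\partial_x-r .
\]

The standard approximation of $P$ is the price $P_n$ in a binomial tree with $n$ steps \cite{CRR}.
Its error was estimated by Lamberton in \cite{La98,La02,La20}. The last of these papers gives the
best published bounds that we know of,
\[
-C(\log n)^{3/2}n^{-1}\le P_n-P\le C(\log n)^{5/4}n^{-1}.
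\]
In practice the tree is accelerated by Richardson extrapolation, typically $2P_{2n}-P_n$, after
the oscillations caused by the strike have been damped \cite{BD,Le,Ti}. Joshi \cite{Jo} compared
more than two hundred implementations numerically, and found that the most effective ones rely on
this device. For European options it is justified by the expansions of \cite{Wa,DD,CP}, in which
the term after $1/n$ is $O(n^{-3/2})$. For the American put, the order of the extrapolated
price has remained open. We know of no proof that extrapolation improves the order at all.

Chassagneux and Garcia Trillos \cite{CGT} answered the corresponding question for cubature
approximations of backward SDEs without reflection, extending the method of Talay and Tubaro
\cite{TT} to a nonlinear scheme with Lipschitz terminal condition. Their idea is to regard the exact
solution as the solution of a perturbed scheme, to expand the one-step perturbation, and to
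transport its leading term with the linearised scheme. The resulting explicit coefficient
legitimates extrapolation and lowers the complexity. The symmetric binomial step is the
one-dimensional cubature formula of order three, and we apply their idea to the reflected
scheme. The linearised scheme is now a random walk killed near the exercise boundary.

The new difficulty is that the one-step perturbation is not smooth at the boundary. A tree can
only exercise on a node. If this node lies $d$ cells away from the boundary, smooth fit makes the
loss close to $rhd^2$, where $h=T/n$. As the boundary moves through the nodes, $d$ sweeps
$[-\frac12,\frac12]$ with a period of order $h^{1/2}$. Exercise times are not spread evenly over a
period, because paths are absorbed in a burst whenever the exercise region gains a node. This
creates a boundary layer of width $h^{1/4}$ and a term of order $h^{5/4}$ in the price. We construct
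the layer explicitly and prove that nothing else contributes at this order.

Several earlier works study boundary effects of this kind. The shift of a random walk stopping
boundary by half a cell goes back to Chernoff and Petkau \cite{ChP}; see also \cite{LYA}. For the
Chow--Robbins game, a further correction of order $n^{-1/4}$ to the boundary was conjectured in
\cite{CF}, proved by Elton \cite{El} and sharpened by Vecer \cite{Ve}. Elton also found the piecewise
linear shape of the value near the boundary, which is the leading part of our profile
\eqref{eq:Pi}. These are the closest precedents for the fractional exponent. They concern the
boundary of one self-similar problem, and their proofs use Catalan numbers. Corrections for
discrete exercise dates, without a lattice in space, are proved in \cite{DW} for perpetual problems and
derived by matched asymptotics in \cite{Ho} for Bermudan options. We take the subtraction
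of the European price from \cite{La20}, and the use of periodic layer correctors from
homogenisation theory \cite{BLP}.

\subsection{The exercise boundary}
We use the following known facts. There is a function $b:(0,\infty)\to(-\infty,0)$ such that:
\begin{enumerate}[(F1)]
\item $b$ is $C^\infty$, convex and strictly decreasing, and $b(t)\sim-\sqrt{t\log(1/t)}$ as
$t\to0$; see \cite{BBRS,CC,CCJZ,Ek}.
\item $u=g$ for $x\le b(t)$ and $u>g$ for $x>b(t)$. On $\{t>0,\ x\ge b(t)\}$, the function $u$ is
$C^\infty$ up to the boundary and $\partial_tu=\cL u\ge0$. Moreover $\partial_xu=g'$ at $x=b(t)$;
see \cite{CC,PS}.
\item If $\bar u(t,x)=\E[e^{-rt}g^+(X_t^x)]$ is the European price, then \cite[Section 25]{PS}
\[
w(t,x):=u(t,x)-\bar u(t,x)=r\int_0^te^{-rs}\,\P\big(X^x_s\le b(t-s)\big)\ud s .
\]
\end{enumerate}
Derivatives of $u$ at $x=b(t)$ are always taken from the right.

\subsection{The tree}
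Let $h=T/n$ and $t_k=kh$. One step of $X$ is replaced by a random variable $\Delta$ with two values
$m_hh\pm\delta$, where $\delta=\delta_h>0$.

\begin{Assumption}[Consistency]\label{H1}
There are real numbers $m,\nu_1,\nu_2$ such that
\[
m_h=m+O(h^{1/2}),\quad \E\Delta=\mu h+\nu_1h^2+O(h^{5/2}),\quad
\operatorname{Var}\Delta=h+\nu_2h^2+O(h^{5/2}).
\]
\end{Assumption}

\begin{Assumption}[Transversality]\label{H2}
$m<|b'(T)|$.
\end{Assumption}

The nodes at time to maturity $t_k$ lie in the lattice
\[
\X_k=x_0+m_h(T-t_k)+(n-k)\delta+2\delta\Z .
\]
The position of the strike is described by the number $\theta_n\in[0,1)$ such that
$\X_0=2\delta(\theta_n+\Z)$. We call a sequence of trees \emph{aligned} if $\theta_n$ does not
depend on $n$.

The Cox--Ross--Rubinstein (CRR) tree has $\delta=\sqrt h$, $m_h=0$ and $\E e^{\sigma\Delta}=e^{rh}$.
It satisfies both assumptions for all $r,\sigma,T$, with $m=0$. At the money it is aligned along
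even $n$. For any $x_0$ it can be aligned, as in \cite{Ti,CP}, by choosing $m_h\in[0,2\delta/T)$ so that
$\theta_n=0$; this leaves $m,\nu_1,\nu_2$ unchanged. The tree with equal probabilities studied in
\cite{La20} has $m=\mu$. It satisfies Assumption \ref{H2} when $r\le\sigma^2/2$, or when $T$ is small.

\subsection{The backward schemes}
Set $Qf(x)=e^{-rh}\E f(x+\Delta)$. The American and European tree values are
\[
U_1=\max(g,\bar U_1),\qquad U_{k+1}=\max(g,QU_k),\qquad \bar U_{k+1}=Q\bar U_k\qquad(k\ge1),
\]
and $P_n=U_n(x_0)$. We allow two initialisations. The \emph{plain} scheme has $\bar U_1=Qg^+$.
The \emph{smoothed} scheme of Broadie and Detemple \cite{BD} has $\bar U_1=\bar u(h,\cdot)$. Put
\[
\beta(\theta)=\theta^2-\theta+\tfrac16\quad\text{(plain)},\qquad
\beta(\theta)=\sum_{j\ge1}\frac{(-1)^je^{-\pi^2j^2/2}}{\pi^2j^2}\cos(2\pi j\theta)\quad\text{(smoothed)}.
\]
All results below hold for both schemes.

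\subsection{Main results}

\subsubsection{Error expansion}
Let $\tau^*=\inf\{s<T:X_s^{x_0}\le b(T-s)\}\wedge T$ be the optimal exercise time, and let $\zeta$ be
the Riemann zeta function.

\begin{Theorem}[Expansion of the price]\label{th:price}
Let Assumptions \ref{H1} and \ref{H2} hold, and let $x_0>b(T)$. There is $C$ such that, for large $n$,
\[
\Big|P_n-P-h\big(\Psi_1-4\beta(\theta_n)\,\partial_tu(T,x_0)\big)+h^{5/4}\,\Psi_{5/4}\Big|
\le h^{3/2}(\log n)^C .
\]
The constant $\Psi_1$ is given in Definition \ref{de:psi}, and
\[
\Psi_{5/4}=\frac{r\,\zeta(5/2)}{\sqrt2\,\pi^{5/2}}\;
\E\Big[e^{-r\tau^*}\big(|b'(T-\tau^*)|-m\big)^{1/2}\one{\tau^*<T}\Big]\in(0,\infty).
\]
\end{Theorem}

The coefficient $\Psi_{5/4}$ does not depend on $\theta_n$, $\nu_1$, $\nu_2$ or the initialisation.
Neither smoothing nor moving the nodes relative to the strike can remove it.

\begin{Theorem}[Expansion of the boundary]\label{th:boundary}
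Let Assumptions \ref{H1} and \ref{H2} hold, uniformly for $x_0$ in a bounded set, and put
\[
b_n=b(T)+\frac12h^{1/2}-\frac{\zeta(3/2)}{\sqrt2\,\pi^{3/2}}\big(|b'(T)|-m\big)^{1/2}h^{3/4}.
\]
There is $C$ such that, for large $n$ and all $x_0$ in this set, $U_n(x_0)=g(x_0)$ if
$x_0\le b_n-h(\log n)^C$, and $U_n(x_0)>g(x_0)$ if $x_0\ge b_n+h(\log n)^C$.
\end{Theorem}

\begin{Remark}
Measured in cells of size $\delta$, the last term of $b_n$ is $\zeta(3/2)\pi^{-3/2}\sqrt{\eps/2}$, where
$\eps$ is the number of cells crossed by the boundary in one step. For the Chow--Robbins boundary
$\alpha\sqrt n$ one has $\eps=\alpha/(2\sqrt n)$. The same expression then equals
$-2\zeta(-1/2)\sqrt{\alpha/\pi}\,n^{-1/4}$, which is the correction found in \cite{El}.
\end{Remark}

\subsubsection{Extrapolation}

\begin{Theorem}[Order of extrapolation]\label{th:rich}
In the setting of Theorem \ref{th:price}, suppose that the trees are aligned, and let
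$D=T^{5/4}\Psi_{5/4}>0$.
\begin{enumerate}[i.]
\item $2P_{2n}-P_n-P=(1-2^{-1/4})\,D\,n^{-5/4}+O\big(n^{-3/2}(\log n)^C\big)$.
\item Let $k_0,\dots,k_J$ be distinct positive integers. Let $a_1=1,a_2,\dots,a_J$ be distinct positive
exponents, none equal to $5/4$. If $\sum_ic_i=1$ and $\sum_ic_ik_i^{-a_l}=0$ for $1\le l\le J$, then
$n^{5/4}\big(\sum_ic_iP_{k_in}-P\big)$ has a finite nonzero limit.
\item The combination
\[
\widehat P_n=\frac{2^{9/4}P_{4n}-(2^{5/4}+2)P_{2n}+P_n}{2^{5/4}-1}
\]
satisfies $\widehat P_n-P=O\big(n^{-3/2}(\log n)^C\big)$.
\end{enumerate}
\end{Theorem}

By ii., a Romberg table built on integer or half-integer powers of $h$ has order exactly $5/4$ at
every depth.

\begin{Remark}
We do not treat dividends, or trees that violate Assumption \ref{H2}; the bounds of \cite{La20} apply
there as well. We do not claim that the remainders are optimal. The statements are asymptotic, and
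the factor $\zeta(5/2)/(\sqrt2\pi^{5/2})\approx0.054$ is small, so the term $n^{-5/4}$ need not
dominate for moderate $n$.
\end{Remark}

Section \ref{se:linear} expands the error of the European tree, uniformly down to times close to
maturity. Section \ref{se:reflected} constructs the correctors for the reflected scheme and proves
Theorems \ref{th:price} and \ref{th:boundary}. Section \ref{se:complexity} deals with extrapolation
and its cost. The Appendix proves the estimates on the free boundary.

\section{Analysis of the linear scheme}\label{se:linear}

\subsection{Notation}
We set $L=\log n$ and
\[
\ell(t)=\log(e+1/t),\quad \rho(t)=\sqrt{t/\ell(t)},\quad \eta(t)=\sqrt{h/t},\quad
\omega(t,x)=\frac{t}{t+x^2}.
\]
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both $A\lesssim B$ and $B\lesssim A$.
We write $A=O^*(B)$ for $|A|\le CL^CB$. Constants depend on $r,\sigma,T$, on the constants in the
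assumptions, on the order of the derivatives involved and on a bound for $|x_0|$. The number $n$ is
always large.

Let $k_*=\lceil L^N\rceil$ and $t_*=k_*h$, with $N\ge1$. Unless stated otherwise, $t\in[t_*,T]$, so that
$\eta\le L^{-N/2}$. The powers of $L$ in our estimates do not depend on $N$, except in Lemma
\ref{le:initial} and its consequences. We fix $N$ so large that each of the finitely many quantities
$O^*(\eta)$ and $O^*(\eta^{1/2})$ met before that lemma tends to zero uniformly. Note that
$\delta\lesssim\eta$.

We put $c_0(x)=(e^{\sigma x}-1)^+$ and
\[
G(t,x)=\frac{e^{-rt}}{\sqrt{2\pi t}}e^{-(x+\mu t)^2/2t},\quad
\bar c(t,x)=e^{-rt}\E c_0(X_t^x),\quad \bar d(t,x)=e^{-rt}\P(X^x_t<0).
\]
These functions solve $\partial_t=\cL$, and direct computation gives
\begin{equation}\label{eq:ident}
\bar u=\bar c+e^{-rt}-e^{\sigma x},\qquad \partial_x^2\bar c=\sigma\partial_x\bar c+\sigma G,\qquad
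\partial_t\bar u=\tfrac\sigma2G-r\bar d .
\end{equation}

\subsection{One-step expansion}
Let $q(p)=e^{-rh}\E e^{p\Delta}$, so that $Qe^{p\cdot}=q(p)e^{p\cdot}$. Let $\cL(p)=p^2/2+\mu p-r$ and
\[
\cM(p)=\nu_1p+\frac{\nu_2}2p^2-\frac{\mu-m}3p^3-\frac1{12}p^4,\qquad \cM=\cM(\partial_x).
\]

\begin{Lemma}\label{le:step}
We have $\delta^2=h+O(h^2)$, and both values of $\Delta$ have probability $\frac12+O(\delta)$. For complex
$p$ with $\delta|p|$ small,
\begin{equation}\label{eq:symbol}
\log q(p)=h\cL(p)+h^2\cM(p)+O\big(h^{5/2}(1+|p|)^3+h^3(1+|p|)^6\big).
\end{equation}
If $|f|_j$ is the largest modulus of the derivatives of $f$ of order at most $j$ on
$[x-2\delta,x+2\delta]$, then at the point $x$,
\begin{align}
Qf&=f+h\cL f+O(h^2|f|_4),\label{eq:Q1}\\
Qf&=f+h\cL f+h^2\big(\tfrac12\cL^2+\cM\big)f+O(h^{5/2}|f|_4+h^3|f|_6).\label{eq:Q2}
\end{align}
In particular $Qg-g=-rh+O(h^2)$ on $(-\infty,1]$.
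\end{Lemma}

\begin{proof}
Let $\pi_h=(\E\Delta-m_hh)/\delta$ be the difference of the two probabilities. From
$\operatorname{Var}\Delta=\delta^2(1-\pi_h^2)$ we get $\delta^2=h+O(h^2)$ and $\pi_h=(\mu-m)\delta+O(h)$.
The cumulants of $\Delta$ of orders three, four and five are $-2\delta^3\pi_h(1-\pi_h^2)$,
$-2\delta^4+O(\delta^4\pi_h^2)$ and $O(\delta^5|\pi_h|)$. This gives \eqref{eq:symbol}. The same cumulants
determine the first five moments, and Taylor's formula gives \eqref{eq:Q1} and \eqref{eq:Q2}. Finally,
$\cL g=-r$.
\end{proof}

\subsection{Expansion of the European tree}
The following expansion is classical at a fixed point \cite{Wa,DD}. We need it with a Gaussian
factor in the remainder, and down to the time $t_*$.

\begin{Proposition}\label{pr:euro}
Fix $A\ge1$. For $k_*\le k\le n$, $t=t_k$ and $x\in\X_k$ with $-L\sqrt t\le x\le A\sqrt t$,
\begin{equation}\label{eq:euro}
\bar U_k=\bar u+h\big(t\cM\bar u-2\sigma\beta(\theta_n)G\big)+O^*\big(h\eta(1+G)\big).
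\end{equation}
In particular $\bar U_k-\bar u=O^*(h(1+G))$.
\end{Proposition}

\begin{proof}
1. Consider first the plain scheme, and write $g^+=g+c_0$. By \eqref{eq:symbol} and $\cM(0)=0$,
\[
Q^kg=e^{-rt}-q(\sigma)^ke^{\sigma x}=(1+th\cM)(e^{-rt}-e^{\sigma x})+O(h^{3/2}).
\]
For $c_0$ we use Fourier inversion on $\X_0$. Put $p_0=2\sigma+t^{-1/2}+x^-/t$. Then
\begin{equation}\label{eq:inv}
Q^kc_0(x)=\frac1{2\pi}\int_{-\pi/2\delta}^{\pi/2\delta}e^{px}q(p)^k\,\hat c(p)\ud\upsilon,
\qquad p=p_0+i\upsilon,
\end{equation}
where $\hat c(p)=2\delta\sum_{x'\in\X_0}e^{-px'}c_0(x')=E(p-\sigma)-E(p)$ and
$E(p)=2\delta e^{-2\delta\theta_np}/(1-e^{-2\delta p})$. The function $pE(p)$ is the generating function of the
Bernoulli polynomials $B_j(\theta_n)$ at the argument $-2\delta p$. On the contour $\delta|p|\le2<\pi$, so
\begin{equation}\label{eq:chat}
\hat c(p)=\frac{\sigma}{p(p-\sigma)}-2\sigma hB_2(\theta_n)+O(\delta^3|p|),\qquad
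B_2(\theta)=\theta^2-\theta+\tfrac16 .
\end{equation}

2. We have $p_0=O^*(t^{-1/2})$, and $|p|,|p-\sigma|\ge t^{-1/2}$. Completing the square gives
$e^{p_0x+t\cL(p_0)}\lesssim\sqrt t\,G(t,x)$, and \eqref{eq:symbol} gives $q(p_0)^k\lesssim e^{t\cL(p_0)}$.
Under the exponential tilt $p_0$, the two probabilities of $\Delta$ are $\frac12+o(1)$. Hence
$|q(p)|\le q(p_0)e^{-ch\upsilon^2}$ on the contour. The range $|\upsilon|>Lt^{-1/2}$ therefore contributes
$O(h^2G)$ to \eqref{eq:inv}.

On the remaining range $|p|=O^*(t^{-1/2})$, so \eqref{eq:symbol} and \eqref{eq:chat} give
\[
q(p)^k\hat c(p)=e^{t\cL(p)}\Big[\frac{\sigma(1+th\cM(p))}{p(p-\sigma)}-2\sigma hB_2(\theta_n)+O^*(t\eta^3)\Big].
\]
Now $\int_\R|e^{px+t\cL(p)}|\ud\upsilon\lesssim G$ and $t\eta^3=h\eta$. The integrals of the explicit terms
can be extended to $\upsilon\in\R$ at a cost $O(h^2G)$, and they then equal
$(1+th\cM)\bar c-2\sigma hB_2(\theta_n)G$. This proves \eqref{eq:euro} for the plain scheme.

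3. Smoothing adds $Q^{k-1}(\bar u(h,\cdot)-Qg^+)$. Let
$\phi(y)=\frac12\E|y+W_1|-\frac14(|y+1|+|y-1|)$. Linearising the put payoff at $0$ when $x\ge0$, and the
call payoff when $x<0$, we find
\[
\bar u(h,x)-Qg^+(x)=\sigma\delta\,\phi(x/\delta)+O(he^{-|x|/\delta})+O(h^2).
\]
The last term contributes $O(h^2)$. Since $\X_1/\delta=2\theta_n+1+2\Z+O(\delta)$, the transform on $\X_1$ of
the other two is $2\sigma h\sum_{j\in\Z}\phi(2\theta_n+1+2j)+O(\delta^3|p|)$. By Step 2 they contribute this
constant times $G$, up to $O^*(h\eta G)$. The Fourier transform of $\phi$ is
$(\cos\upsilon-e^{-\upsilon^2/2})/\upsilon^2$, and $B_2(\theta)=\sum_{j\ge1}\cos(2\pi j\theta)/(\pi j)^2$.
Poisson summation gives $\sum_j\phi(2\theta+1+2j)=B_2(\theta)-\beta(\theta)$, which proves \eqref{eq:euro}.

The last assertion follows from \eqref{eq:ident}, because $\partial_x\bar c$ is bounded and
$\partial_x^jG=O^*(t^{-j/2}G)$ in our range.
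\end{proof}

\section{Study of the reflected scheme}\label{se:reflected}

We build a function $\widetilde U_k$ that solves the scheme up to a small residual. It is the sum of
the European tree value, the premium $w$, a smooth corrector and a boundary layer. We then sum the
residuals along the walk.

\subsection{The smooth corrector}
Let $v=u-g$. The next proposition is proved in the Appendix.

\begin{Proposition}\label{pr:fb}
For $0<t\le T$ we have $|b|\asymp\sqrt{t\ell}$, $|b'|\asymp1/\rho$ and $|b^{(i)}|\lesssim\rho^{1-2i}$ for
$i\ge1$. At $x=b(t)$ we have $v=\partial_xv=\partial_tv=0$ and $\partial_x^2v=2r$. Moreover
\begin{align}
&|\partial_t^i\partial_x^jv|\lesssim\rho^{2-2i-j} &&\text{for } b(t)\le x\le b(t)+\rho(t),\label{eq:vder}\\
&v\gtrsim(x-b(t))^2,\qquad G\lesssim\ell(t)(1+v/t) &&\text{for } b(t)\le x\le\sqrt t.\label{eq:vG}
\end{align}
\end{Proposition}

In particular, $G$ and $1/\omega$ are $O^*(1)$ within distance $\rho$ to the right of the boundary. Put
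\[
\alpha(t)=|b'(t)|-m_h,\qquad \eps(t)=\delta\alpha(t),\qquad c_*=\frac{\zeta(5/2)}{\sqrt2\,\pi^{5/2}}.
\]
Since $|b'|$ is nonincreasing, Assumption \ref{H2} gives $\alpha\asymp|b'|$ on $(0,T]$. Thus
$\eta\lesssim\eps=O^*(\eta)$ and $\alpha^{(i)}=O^*(\alpha t^{-i})$. Define
\[
f_h(t)=-t\,\cM u(t,b(t))-\frac r{12}-rc_*\sqrt{\eps(t)} .
\]
Let $\kappa:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$.
Let $\chi$ be the bounded solution of $\partial_t\chi=\cL\chi$ in $\{x>b(t)\}$ that vanishes for
$t\le t_*/4$ and equals $\kappa(t/t_*)f_h(t)$ on the boundary. If $\tau$ is the first $s$ with
$X_s^x\le b(t-s)$, then
\begin{equation}\label{eq:chi}
\chi(t,x)=\E\big[e^{-r\tau}\kappa\big((t-\tau)/t_*\big)f_h(t-\tau)\one{\tau<t}\big].
\end{equation}
On $\{x\ge b(t)\}$ we set
\[
\psi=t\cM w-4\beta(\theta_n)(\partial_tw-r\bar d)+\chi,\qquad
F=t\cM u-4\beta(\theta_n)\partial_tu+\chi .
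\]
Then $(\partial_t-\cL)\psi=\cM w$. By \eqref{eq:ident} and Proposition \ref{pr:euro}, at the nodes with
$b(t)\le x\le A\sqrt t$,
\begin{equation}\label{eq:outer}
\bar U_k+w+h\psi=u+hF+O^*\big(h\eta(1+G)\big),\qquad
F(t,b(t))=-\frac r{12}-rc_*\sqrt\eps .
\end{equation}

\begin{Lemma}\label{le:outer}
For $x\ge b(t)$ we have $\partial_t^i\partial_x^jw=O^*(t^{1-i-j/2}\omega)$. The same derivatives of $\chi$
and $\psi$ are $O^*(t^{-i-j/2}\omega)$.
\end{Lemma}

\begin{proof}
By Doob's inequality, $\P(\min_{s\le t}X_s^x\le0)=O^*(\omega)$ for $x\ge b(t)$. By \eqref{eq:vder},
$f_h^{(i)}=O^*(t^{-i})$ for $t\ge t_*/4$. So (F3) and \eqref{eq:chi} give $w=O^*(t\omega)$ and
$\chi,\bar d=O^*(\omega)$.

We next bound the boundary values. For $\chi$ they are given by $f_h$. For $\bar d$, all derivatives
are controlled by $|\partial_t^i\partial_x^j\bar d|\lesssim t^{-i-j/2}$. For $w$, the boundary value is
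$1-e^{-rt}-\bar c(t,b(t))$. Now $0\le\bar c\le v+rt\lesssim t$ on a backward parabolic cylinder of radius
$c\rho$ centred on the boundary. Interior estimates give
$\partial_t^i\partial_x^j\bar c=O^*(t^{1-i-j/2})$ at its centre. Hence the $i$-th time derivatives of the
boundary values of $\chi,\bar d$ and $w/t$ are $O^*(t^{-i})$.

Fix $t$ and $\rho=\rho(t)$, and use the variables $(s,\xi)\in[-\frac12,0]\times\R_+$ defined by
\begin{equation}\label{eq:flat}
(t',x')=\big(t+\rho^2s,\;b(t+\rho^2s)+\rho\xi\big).
\end{equation}
The equation $\partial_t=\cL$ becomes
$\partial_s=\frac12\partial_\xi^2+\rho(\mu+b')\partial_\xi-r\rho^2$. Its coefficients have bounded derivatives
of every order, by Proposition \ref{pr:fb}. The weight $\omega$ varies by a bounded factor on unit
cylinders. The local Schauder estimates, in the interior and at the boundary
\cite[Chapter IV, \S10]{LSU}, give the claim for $w$, $\chi$ and $\bar d$, since $1/\rho=O^*(t^{-1/2})$.
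The claim for $\psi$ follows.
\end{proof}

\subsection{The boundary layer}
Let $\saw y\in[-\frac12,\frac12)$ be the representative of $y$ modulo $1$. For a continuous $1$-periodic
function $f$ with mean zero, set
\[
\Lambda[f](\vartheta,z)=\E f(\vartheta-z^2\tau_1)=\sum_{j\ne0}\hat f_j\,e^{2\pi ij\vartheta-z\sqrt{4\pi ij}},
\qquad z>0,
\]
where $\tau_1$ is the hitting time of $1$ by $W$. This function solves
$\partial_\vartheta\Lambda=\frac12\partial_z^2\Lambda$ with boundary value $f$. We first take
\[
f_0(\vartheta)=\frac1{12}-\saw\vartheta^2=-\sum_{j\ge1}\frac{(-1)^j}{\pi^2j^2}\cos2\pi j\vartheta,
\qquad\Lambda_0=\Lambda[f_0].
\]
Its normal derivative is
\[
S(\vartheta):=\partial_z\Lambda_0(\vartheta,0)
=\frac{\sqrt2}{\pi^{3/2}}\sum_{j\ge1}\frac{(-1)^j}{j^{3/2}}\big(\cos2\pi j\vartheta-\sin2\pi j\vartheta\big).
\]
The function $S$ is H\"older continuous of order $\frac12$, since
$\sum_jj^{-3/2}\min(1,j|a|)\lesssim|a|^{1/2}$. From the series
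$\saw\vartheta=\sum_{j\ge1}(-1)^{j+1}\sin(2\pi j\vartheta)/(\pi j)$ we obtain
\begin{equation}\label{eq:constants}
S_*:=S(\tfrac12)=\frac{\sqrt2\,\zeta(3/2)}{\pi^{3/2}},\qquad
\int_0^1\saw\vartheta S(\vartheta)\ud\vartheta=c_* .
\end{equation}
Therefore
\[
f_1(\vartheta)=c_*-\saw\vartheta\big(S(\vartheta)-S_*\big)
\]
has mean zero. It is also H\"older continuous of order $\frac12$, because $S-S_*$ vanishes where
$\saw\cdot$ jumps. We put $\Lambda_1=\Lambda[f_1]$. The condition that $f_1$ has mean zero is what
determines the coefficient $c_*$.

\begin{Lemma}\label{le:Lambda}
Let $D^l$ denote any derivative $\partial_\vartheta^i\partial_z^j$ with $2i+j=l$. The functions
$\Lambda_0,\Lambda_1$ are bounded, and $|D^l\Lambda_0|+|D^l\Lambda_1|\lesssim e^{-2z}$ for $z\ge1$. For
$0<z\le1$ and $l\ge1$,
\begin{align*}
|D^l\Lambda_0|&\lesssim(1+z^{2-l})\log(2/z), & |\Lambda_0-f_0-zS|&\lesssim z^2\log(2/z),\\
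|D^l\Lambda_1|&\lesssim z^{1-l}\log(2/z), & |\Lambda_1-f_1|&\lesssim z\log(2/z).
\end{align*}
\end{Lemma}

\begin{proof}
The bounds for $z\ge1$ follow from the Fourier series, as $\sqrt{2\pi}>2$. So does the bound on $D^l\Lambda_0$,
whose terms are $O(j^{l/2-2}e^{-z\sqrt{2\pi j}})$. Integrating the case $l=2$ twice gives the Taylor
estimate. Since $\P(\sqrt{\tau_1}>a)\le1/a$,
\[
|\Lambda_1-f_1|\lesssim\E\min(1,z\sqrt{\tau_1})\lesssim z\log(2/z).
\]
Thus $\Lambda_1$ oscillates by $O(z\log(2/z))$ on the parabolic cylinder of radius $z/2$ about
$(\vartheta,z)$. Interior estimates for the heat equation bound its derivatives.
\end{proof}

We now shift the boundary slightly and introduce the layer variables:
\begin{gather*}
\tilde b=b-\tfrac12S_*\delta\sqrt\eps,\qquad \xi=x-\tilde b(t),\qquad y=\xi/\delta,\\
\gamma=\sqrt{\alpha/\delta},\qquad z=\gamma\xi=\sqrt\eps\,y,\qquad
\vartheta(t)=\frac{x_0+m_h(T-t)-\tilde b(t)}\delta .
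\end{gather*}
On $\X_k$ we have $y\equiv\vartheta(t_k)$ modulo $1$. Also $y\ge\frac12$ implies $x>b(t)$. For $y>0$, define
\[
\cB(t,x)=rh\,e^{-(\mu+b'(t))\xi}\,\big(\Lambda_0+\sqrt\eps\,\Lambda_1\big)(\vartheta(t),z).
\]
Since $|\mu+b'|/\gamma\lesssim\sqrt\eps$, the exponential factor is at most $e^{z/2}$, and
$|\cB|\lesssim he^{-z}$. Since $\gamma^2\gtrsim1/t$, we have $1/\omega=O^*(1+z^2)$.

\begin{Lemma}\label{le:layer}
If $t,t+h\in[t_*,T]$ and $y(t+h,x)\ge4$, then
\[
\cB(t+h,x)-Q\cB(t,\cdot)(x)=O^*\big(h^{5/2}t^{-1/2}\xi^{-2}\omega\big).
\]
\end{Lemma}

\begin{proof}
In one time step $y$ changes by $O^*(\eta)$. So all the points used below have $y\ge1$, that is
$z\ge\sqrt\eps$. For such $z$, Lemma \ref{le:Lambda} shows that $|D^l\Lambda_0|+\sqrt\eps|D^l\Lambda_1|$ is
$O^*(e^{-2z})$ for $l\le2$, and $O^*((1+z^{-2})e^{-2z})$ for $l\le4$.

Write $\cB=rhe^{-a\xi}H(t,\xi)$ with $a=\mu+b'$. Then
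\[
(\partial_t-\cL)\cB=rhe^{-a\xi}\Big[\partial_tH-\tfrac12\partial_\xi^2H-(\tilde b'-b')\partial_\xi H
+\big(a(\tilde b'+\mu)-\tfrac12a^2+r-b''\xi\big)H\Big].
\]
By the heat equation for $\Lambda_0$ and $\Lambda_1$,
\[
\partial_tH-\tfrac12\partial_\xi^2H
=\Big((\vartheta'-\gamma^2)\partial_\vartheta+\frac{\gamma'}\gamma z\partial_z\Big)
(\Lambda_0+\sqrt\eps\Lambda_1)+(\sqrt\eps)'\Lambda_1 .
\]
Here $\vartheta'-\gamma^2=(b'-\tilde b')/\delta=\frac12S_*(\sqrt\eps)'$. This quantity is $O^*(1/t)$, and so are
$\gamma'/\gamma$, $\gamma(\tilde b'-b')$, $a^2$, $a\tilde b'$ and $b''/\gamma$. Hence
$(\partial_t-\cL)\cB=O^*(ht^{-1}e^{-z})$.

Next, $\partial_xz=\gamma$ and $|a|\lesssim\gamma$. The $i$-th time derivatives at fixed $x$ of $\vartheta$, $z$,
$a\xi$ and $\sqrt\eps$ are $O^*(\gamma^{2i}(1+z))$ for $i=1,2$. The chain rule gives
\[
|\partial_t^2\cB|+\sum_{j\le4}|\partial_x^j\cB|=O^*(h\gamma^4z^{-2}e^{-z}).
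\]
We have $h\gamma^4=O^*(1/t)$. By \eqref{eq:Q1}, the quantity to be bounded is therefore
$O^*(h^2t^{-1}z^{-2}e^{-z/2})$. To conclude, use $z^{-2}\lesssim\delta\sqrt t\,\xi^{-2}$ and
$e^{-z/2}=O^*(\omega)$.
\end{proof}

\subsection{One-step analysis}
For $k_*\le k\le n$ and $x\in\X_k$, we define
\[
\widetilde U_k(x)=
\begin{cases}
\bar U_k(x)+(w+h\psi+\cB)(t_k,x)&\text{if } y(t_k,x)\ge\frac12,\\
g(x)&\text{otherwise.}
\end{cases}
\]
Near the boundary this function is described by the profile
\begin{equation}\label{eq:Pi}
\Pi_\eps(y)=\Big(y^2-\saw y^2+\sqrt\eps\,(y-\saw y)\big(S(y)-S_*\big)\Big)\one{y\ge1/2}.
\end{equation}
The next lemma says that $\Pi_\eps$ solves, up to $O(\eps)$, the lattice obstacle problem
$\Pi=\max(0,\cT\Pi)$, where $\cT\Pi(y)=\frac12(\Pi(y+1)+\Pi(y-1))-1$.

\begin{Lemma}\label{le:profile}
For small $\eps$:
\begin{enumerate}[i.]
\item if $y\ge\frac12$, then $\cT\Pi_\eps(y)=\Pi_\eps(y)\ge\min(1,y-\frac12)-C\eps$;
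\item if $y<\frac12$, then $\cT\Pi_\eps(y)\le-\frac12\min(1,\frac12-y)+C\eps$;
\item if $y,y'$ are bounded above, then
$|\Pi_\eps(y)-\Pi_{\eps'}(y')|\lesssim|y-y'|+\sqrt{\eps|y-y'|}+|\sqrt\eps-\sqrt{\eps'}|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $y=d+j$ with $d=\saw y$, and let $a=\sqrt\eps(S(d)-S_*)$. Then $\Pi_\eps(d+j)=j(j+2d+a)$ for
$j\ge0$, which gives the equality in i. Since $S(\pm\frac12)=S_*$,
\[
|a|\le C\sqrt{\eps(\tfrac12-|d|)}\le\tfrac12-|d|+C'\eps .
\]
For $j=1$ we get $\Pi_\eps=2(d+\frac12)+a\ge d+\frac12-C'\eps$, and for $j\ge2$ we get $\Pi_\eps\ge1$. For
$j=0$ we have $\cT\Pi_\eps=-(\frac12-d)+a/2$, and for $j<0$ we have $\cT\Pi_\eps=-1$. This proves i.\ and ii.
For iii., $(y^2-\saw y^2)\one{y\ge1/2}$ is locally Lipschitz, and the step function $y-\saw y$ jumps only
where $S-S_*$ vanishes.
\end{proof}

\begin{Lemma}\label{le:match}
For every fixed $y_0$, at the nodes with $y\le y_0$,
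\begin{equation}\label{eq:match}
\widetilde U_k-g=rh\,\Pi_\eps(y)+O^*(h\eta).
\end{equation}
If $y_0$ is large enough, then $\widetilde U_k-g\ge rh$ at the nodes with $y\ge y_0$. In particular,
\begin{equation}\label{eq:obst}
(g-\widetilde U_k)^+=O^*(h^{3/2}t^{-1/2}\omega)\quad\text{on }\X_k .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\frac12\le y\le y_0$. By \eqref{eq:outer}, $\widetilde U_k-g=v+hF+\cB+O^*(h\eta)$. We have
$x-b=\delta(y-\frac12S_*\sqrt\eps)$, and $\partial_xF=O^*(t^{-1/2})$ on $[b,b+\rho]$. Proposition \ref{pr:fb},
Lemma \ref{le:Lambda} and $y\equiv\vartheta$ give, up to errors $O^*(h\eta)$,
\[
v=rh\,(y^2-S_*\sqrt\eps\,y),\qquad hF=-rh\big(\tfrac1{12}+c_*\sqrt\eps\big),\qquad
\cB=rh\big(f_0(y)+\sqrt\eps\,yS(y)+\sqrt\eps f_1(y)\big).
\]
The sum of the right-hand sides is exactly $rh\Pi_\eps(y)$.

For $y\ge y_0$ there are three cases.
\begin{itemize}
\item If $x\le b+\rho$, then $v\ge chy^2$ by \eqref{eq:vG}. The other terms of $\widetilde U_k-g$ are
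bounded by $Ch+O^*(h\eta y)$. So a large $y_0$ suffices.
\item If $b+\rho\le x\le\sqrt t$, then $v\gtrsim\rho^2$, and hence $1+G=O^*(v/t)$ by \eqref{eq:vG}.
Proposition \ref{pr:euro} and Lemma \ref{le:outer} give $\widetilde U_k-u=O^*(h(1+G))=O^*(\eta^2v)$.
Thus $\widetilde U_k-g\ge v/2\ge rh$.
\item If $x\ge\sqrt t$, then $-g\ge\sigma\sqrt t$, while $\bar U_k,w\ge0$ and $h\psi+\cB=O^*(h)$.
\end{itemize}
Finally, \eqref{eq:obst} follows from these two assertions and Lemma \ref{le:profile} i.
\end{proof}

For $k_*<k\le n$, let $R_k=Q\widetilde U_{k-1}-\widetilde U_k$ on $\X_k$, and put
\[
\Theta(t,x)=h\,\omega(t,x)\Big(\frac{t^{-1/2}}{(\delta+|\xi|)^2}+t^{-3/2}\Big).
\]

\begin{Proposition}[One-step residual]\label{pr:res}
With $y$ and $\Theta$ evaluated at $(t_k,x)$:
\begin{enumerate}[i.]
\item $R_k=rh(\cT\Pi_\eps-\Pi_\eps)(y)+O^*(h\eta)$ if $y\le4$;
\item $R_k\le-rh/2$ if $y<-1$;
\item $R_k^+=O^*(h^{3/2}\Theta)$ if $y\ge-1$, and $R_k=O^*(h^{3/2}\Theta)$ if $y\ge\frac12$.
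\end{enumerate}
\end{Proposition}

\begin{proof}
The two successors of $x$ in $\X_{k-1}$ have coordinates $y\pm1+O^*(\eta)$, and $\sqrt\eps$ changes by
$O^*(\eta)$ in one step. Write
\[
R_k=(Qg-g)+Q(\widetilde U_{k-1}-g)-(\widetilde U_k-g).
\]
Then i.\ follows from Lemma \ref{le:step}, \eqref{eq:match} and Lemma \ref{le:profile} iii. If $y<-1$,
only the first term is present, which gives ii.

For $-1\le y\le4$ we have $h\eta=O^*(h^{3/2}\Theta)$, so iii.\ follows from i.\ and Lemma
\ref{le:profile}. Let $y\ge4$, and put $t=t_{k-1}$. The European values cancel exactly. By \eqref{eq:Q1},
\eqref{eq:Q2} and Lemma \ref{le:outer},
\begin{align*}
Qw(t,\cdot)-w(t+h,\cdot)&=h^2\cM w+O^*\big((h^{5/2}t^{-1}+h^3t^{-2})\,\omega\big),\\
hQ\psi(t,\cdot)-h\psi(t+h,\cdot)&=-h^2\cM w+O^*(h^3t^{-2}\omega).
\end{align*}
Their sum is $O^*(h^{5/2}t^{-3/2}\omega)$. Lemma \ref{le:layer} controls the contribution of $\cB$.
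\end{proof}

\subsection{Global expansion}
Let $\hat X_0=x_0,\hat X_1,\dots,\hat X_n$ be the random walk with steps distributed as $\Delta$. Put
$s_j=T-jh$ and $J=n-k_*$. A subscript $j$ on $y$, $\omega$ or $\Theta$ means evaluation at
$(s_j,\hat X_j)$.

The free walk visits the boundary too often for the residuals to be summed along it. The next lemma
shows that these visits are controlled by the time spent in $\{y<-1\}$, where $R_k$ is negative.

\begin{Lemma}\label{le:occ}
We have
\begin{equation}\label{eq:max}
\E\max_{j\le J}s_j^{-1/2}\omega_j=O^*(1).
\end{equation}
Uniformly over all stopping times $\tau\le J$ of the walk,
\begin{equation}\label{eq:occ}
\E\sum_{j<\tau}\Theta_j\one{y_j\ge-1}=O^*\Big(1+\E\sum_{j<\tau}s_j^{-1/2}\one{y_j<-1}\Big).
\end{equation}
\end{Lemma}

\begin{proof}
1. We have $t^{-1/2}\omega\le2/(\sqrt t+|x|)$. By Hoeffding's inequality, with probability at least $1-h$,
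$|\hat X_n-\hat X_j|\le L\sqrt{s_j}$ for all $j$. On this event the maximum in \eqref{eq:max} is at most
$CL/(\delta+|\hat X_n|)$. Elsewhere it is at most $2h^{-1/2}$. The variable $\hat X_n$ takes $n+1$ values,
spaced $2\delta$ apart, each with probability $O(\delta)$. Hence $\E(\delta+|\hat X_n|)^{-1}\lesssim L$, which proves
\eqref{eq:max}. As $\sum_{j\le J}h/s_j\lesssim L$, we also get
\begin{equation}\label{eq:bulk}
\E\sum_{j\le J}hs_j^{-3/2}\omega_j=O^*(1).
\end{equation}

2. Let $\varrho=\delta+|\xi+3\delta|$ and $\tilde\omega=t/(t+\varrho^2)$. Both $\omega/\tilde\omega$ and
$\tilde\omega/\omega$ are $O^*(1)$. Consider the barrier
\[
\Phi=t^{-1/2}\log(1+t/\varrho^2).
\]
As a function of $(t,\varrho)$, for $\varrho\ge\delta$, it satisfies
\[
0\le\Phi\lesssim Lt^{-1/2}\tilde\omega,\qquad |\partial_t\Phi|\lesssim Lt^{-3/2}\tilde\omega,\qquad
|\partial_\varrho\Phi|=\frac{2\tilde\omega}{\sqrt t\,\varrho},\qquad
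\partial_\varrho^2\Phi\ge\frac{2\tilde\omega}{\sqrt t\,\varrho^2}.
\]
Suppose that $y\ge-1$. Then $\varrho\ge3\delta$, and in one step of the walk $\varrho$ increases by
$\Delta'=\Delta+\tilde b(t)-\tilde b(t-h)$. We have $|\Delta'|\le\varrho/2$, $\E\Delta'=O^*(ht^{-1/2})$ and
$\E(\Delta')^2\ge h/2$. By Taylor's formula, the expected increment of $\Phi$ is at least
\[
\frac{h\tilde\omega}{\sqrt t}\Big(\frac c{\varrho^2}-\frac{CL^C}{\sqrt t\,\varrho}-\frac{CL}t\Big)
\ge\frac{c\,h\tilde\omega}{2\sqrt t\,\varrho^2}-O^*(ht^{-3/2}\omega).
\]
If $y<-1$, the increment is at least $-Ct^{-1/2}$, because $|\partial_\varrho\Phi|\le2t^{-1/2}/\delta$ and
$\varrho$ changes by at most $2\delta$. We sum these inequalities up to $\tau$. The expectation of $\Phi$ at
time $\tau$ is $O^*(1)$ by \eqref{eq:max}. Since $\varrho\asymp\delta+|\xi|$, \eqref{eq:occ} follows from
\eqref{eq:bulk}.
\end{proof}

\begin{Lemma}\label{le:initial}
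On $\X_{k_*}$ we have $U_{k_*}-\widetilde U_{k_*}=O^*(h\,\omega(t_*,\cdot))$.
\end{Lemma}

\begin{proof}
Here $t_*=O^*(h)$. The functions $U_1-\bar U_1$ and $U_k-QU_{k-1}$ lie between $0$ and $Ch\one{x<0}$,
because $U_{k-1}\ge g^+$ and $Qg\ge g-Ch$ on $\R_-$. Summing and using Chebyshev's inequality,
\[
0\le U_{k_*}-\bar U_{k_*}\lesssim t_*\,\omega(t_*,x^+).
\]
With Lemma \ref{le:outer} and the bound on $\cB$, this proves the claim where $y\ge\frac12$.

Let $y<\frac12$, so that $\widetilde U_{k_*}=g$. On $(-\infty,1]$, the function $\bar U_{k_*}-g$ differs by
$O(t_*)$ from the tree price of the call, which is nondecreasing in $x$. At the first node with
$y\ge\frac12$, Proposition \ref{pr:euro} gives $\bar U_{k_*}-g\le v+O^*(h)=O^*(h)$. Hence
$0\le U_{k_*}-g=O^*(h)$ for $y<\frac12$. This suffices if $x\ge-3k_*\delta$, where $1/\omega=O^*(1)$.

In both schemes $U_1=g$ for $x\le\min(b(h),-2\delta)$. Since $Qg\le g$ on $\R_-$, the half-line on which
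$U_k=g$ loses at most $2\delta$ per step. Thus $U_{k_*}=g$ for $x\le-3k_*\delta$.
\end{proof}

\begin{Proposition}[Stability]\label{pr:stab}
We have $U_n(x_0)-\widetilde U_n(x_0)=O^*(h^{3/2})$. The same bound holds for
$U_{n-1}-\widetilde U_{n-1}$ at the two successors of $x_0$.
\end{Proposition}

\begin{proof}
By dynamic programming, $U_n(x_0)$ is the maximum over stopping times $\tau\le J$ of
\[
V(\tau)=\E\Big[e^{-r\tau h}\big(g(\hat X_\tau)\one{\tau<J}+U_{k_*}(\hat X_J)\one{\tau=J}\big)\Big].
\]
Telescoping $e^{-rjh}\widetilde U_{n-j}(\hat X_j)$ gives
\begin{multline*}
V(\tau)-\widetilde U_n(x_0)=\E\sum_{j<\tau}e^{-rjh}R_{n-j}(\hat X_j)
+\E\big[e^{-r\tau h}(g-\widetilde U_{n-\tau})(\hat X_\tau)\one{\tau<J}\big]\\
+\E\big[e^{-rJh}(U_{k_*}-\widetilde U_{k_*})(\hat X_J)\one{\tau=J}\big].
\end{multline*}
The last term is $O^*(h^{3/2})$ by Lemma \ref{le:initial} and \eqref{eq:max}.

\emph{Upper bound.} For every $\tau$, the second term is at most $O^*(h^{3/2})$, by \eqref{eq:obst} and
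\eqref{eq:max}. By Proposition \ref{pr:res} and \eqref{eq:occ}, the first term is at most
\[
O^*(h^{3/2})+h\,\E\sum_{j<\tau}\Big(O^*(\eta(s_j))-\frac r2e^{-rT}\Big)\one{y_j<-1}.
\]
The bracket is negative by our choice of $N$.

\emph{Lower bound.} Let $\tau$ be the first $j$ with $y_j<\frac12$, or $J$ if this comes earlier. The second
term vanishes. The first is $O^*(h^{3/2})$ by Proposition \ref{pr:res} iii.\ and \eqref{eq:occ}.

The proof is unchanged when the walk starts from a node of $\X_{n-1}$.
\end{proof}

It remains to define the first-order coefficient.

\begin{Definition}\label{de:psi}
\[
\Psi_1=T\,\cM u(T,x_0)-\E\Big[e^{-r\tau^*}\Big((T-\tau^*)\,\cM u\big(T-\tau^*,b(T-\tau^*)\big)
+\frac r{12}\Big)\one{\tau^*<T}\Big].
\]
\end{Definition}

\begin{proof}[Proof of Theorem \ref{th:price}]
Since $x_0>b(T)$ is fixed, $z\gtrsim h^{-1/4}$ at $(T,x_0)$, and $\cB(T,x_0)$ is exponentially small.
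Proposition \ref{pr:stab} and \eqref{eq:outer} give
\[
P_n-P=h\big(T\cM u-4\beta(\theta_n)\partial_tu+\chi\big)(T,x_0)+O^*(h^{3/2}).
\]
We must remove the cutoff from \eqref{eq:chi}. On the event $\{0<T-\tau^*\le s\}$ we have
$X^{x_0}_{\tau^*}\in[b(s),0]$. So $|X_T^{x_0}|\le C\sqrt{s\ell(s)}$ with conditional probability at least
$\frac12$. As $X_T^{x_0}$ has a bounded density,
\[
\P(0<T-\tau^*\le s)\lesssim\sqrt{s\ell(s)} .
\]
By Proposition \ref{pr:fb}, $|t\cM u(t,b(t))|\lesssim\ell(t)$ and $|b'(t)|^{1/2}\lesssim(\ell(t)/t)^{1/4}$.
Summing over dyadic values of $T-\tau^*$, we see that $\Psi_1$ and $\Psi_{5/4}$ are finite, and that
\[
\E\big[|f_h(T-\tau^*)|\one{0<T-\tau^*\le t_*}\big]=O^*\big(t_*^{1/2}+h^{1/4}t_*^{1/4}\big)=O^*(h^{1/2}).
\]
Moreover $\sqrt\eps=h^{1/4}(|b'|-m)^{1/2}(1+O(h^{1/2}))$, uniformly on $(0,T]$. Therefore
\[
T\cM u(T,x_0)+\chi(T,x_0)=\Psi_1-h^{1/4}\Psi_{5/4}+O^*(h^{1/2}).
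\]
Finally $\Psi_{5/4}>0$, by Assumption \ref{H2} and because $\P(\tau^*<T)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}]
The estimates up to Proposition \ref{pr:stab} are uniform for bounded $x_0$, and do not use $x_0>b(T)$.
Let $y=y(T,x_0)$. By \eqref{eq:constants}, $y-\frac12=(x_0-b_n)/\delta+O(\delta)$. At $t=T$, both $\eta$ and
$\eps$ are $O(\delta)$.

If $y\ge\frac12$, Proposition \ref{pr:stab} and Lemmas \ref{le:match} and \ref{le:profile} give
\[
U_n(x_0)-g(x_0)\ge rh\min(1,y-\tfrac12)-O^*(h\delta).
\]
If $y<\frac12$, Propositions \ref{pr:stab} and \ref{pr:res} i.\ and Lemma \ref{le:profile} give
\[
QU_{n-1}(x_0)-g(x_0)=R_n(x_0)+O^*(h\delta)\le-\tfrac12rh\min(1,\tfrac12-y)+O^*(h\delta).
\]
For $C$ large and $|x_0-b_n|\ge hL^C$, the first bound is positive and the second is negative.
\end{proof}

\section{Extrapolation and complexity}\label{se:complexity}

\begin{proof}[Proof of Theorem \ref{th:rich}]
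For aligned trees, Theorem \ref{th:price} reads
\[
P_n=P+A_1n^{-1}-Dn^{-5/4}+O^*(n^{-3/2}),
\]
where $A_1$ does not depend on $n$. Assertion i.\ is immediate. In iii., the weights sum to one and
cancel both $n^{-1}$ and $n^{-5/4}$.

In ii., the limit is $-D\sum_ic_ik_i^{-5/4}$. If it vanished, $(c_i)$ would solve the $J+1$ equations
$\sum_ic_ik_i^{-a}=0$, for $a\in\{a_1,\dots,a_J,5/4\}$. A nonzero sum of $J+1$ real exponentials in $a$ has
at most $J$ real zeros. So all $c_i$ would be zero, contradicting $\sum_ic_i=1$.
\end{proof}

A tree with $n$ steps has $(n+1)(n+2)/2$ nodes. Measuring cost by the total number of nodes, we obtain
the following.

\begin{Corollary}
In the setting of Theorem \ref{th:rich}, the cost of a precision $\epsilon$ is of exact order
$\epsilon^{-8/5}$ for $2P_{2n}-P_n$, and for every combination in ii. It is
$O(\epsilon^{-4/3}|\log\epsilon|^C)$ for $\widehat P_n$.
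\end{Corollary}

For comparison, a method of order one costs $\epsilon^{-2}$. The weights of $\widehat P_n$ are universal,
so its implementation requires no knowledge of $b$, $\Psi_1$ or $\Psi_{5/4}$.

\appendix
\section{Auxiliary estimates on the free boundary}

\begin{proof}[Proof of Proposition \ref{pr:fb}]
1. The estimate on $b$ follows from (F1). By convexity and $b(0+)=0$,
\[
\frac{b(t)-b(4t)}{3t}\le|b'(t)|\le\frac{|b(t)|}t .
\]
Since $b$ is strictly decreasing and $b(4t)/b(t)\to2$ as $t\to0$, we get $|b'|\asymp1/\rho$ on every bounded
interval.

For $x\ge b(t)$ we have $\partial_tv=\cL v-r$, and $v=\partial_xv=0$ on the boundary. Differentiating these
two conditions along the boundary and using the equation, we obtain there
\begin{equation}\label{eq:stefan}
\partial_tv=0,\qquad\partial_x^2v=2r,\qquad\partial_t\partial_xv=-2rb' .
\end{equation}

2. As $e^{-rs+\sigma X_s^x}$ is a martingale,
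\[
v(t,x)=\sup_{\tau\le t}\E\big[e^{-r\tau}c_0(X_\tau^x)-(1-e^{-r\tau})\big].
\]
So $v$ is nonnegative and nondecreasing in $x$. Let $\rho=\rho(t)$. Waiting for a time $\rho^2$ is admissible,
and hence
\[
v(t+\rho^2,x)\ge e^{-r\rho^2}\E v(t,X^x_{\rho^2})-r\rho^2 .
\]
Take $x=b(t+\rho^2)\ge b(t)-C\rho$. The left-hand side is zero. For any fixed $A$, the variable
$X_{\rho^2}^x$ exceeds $b(t)+A\rho$ with probability bounded below. It follows that $v(t,\cdot)\lesssim\rho^2$ on
$(-\infty,b(t)+A\rho]$.

3. Fix $t$, and let $V$ and $Z$ be the functions $v/\rho^2$ and $\partial_tv$ in the variables \eqref{eq:flat},
on $[-\frac12,0]\times[0,2]$. Put $a(s)=\rho(\mu+b'(t+\rho^2s))$. Then $a$ and $V$ are bounded uniformly in $t$,
and
\[
\partial_sV=\tfrac12\partial_\xi^2V+a\,\partial_\xi V-r\rho^2V-r,\qquad V(s,0)=0 .
\]
The function $Z$ solves the same equation without the source $-r$, and $Z(s,0)=0$.

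We apply the local estimates of \cite[Chapter IV, \S10]{LSU} on shrinking half-cylinders, all containing
$\{0\}\times[0,1]$. The $W^{2,1}_p$ estimate for $V$ bounds $Z=\partial_sV-\rho b'\partial_\xi V$ in $L^p$. The same
estimate for $Z$, with $p$ large, bounds $\partial_\xi Z$ in a H\"older norm. By \eqref{eq:stefan},
\[
a(s)=\rho\mu-\partial_\xi Z(s,0)/(2r),
\]
so $a$ is bounded in a H\"older norm too.

Now suppose that $a$ is bounded in the parabolic H\"older class of non-integer order $\lambda$. Schauder's
estimate bounds $Z$ in the class of order $\lambda+2$, and hence $a$ in the class of order $\lambda+1$. By
induction, all derivatives of $a$ are bounded, and then so are those of $V$. Scaling back gives
\eqref{eq:vder} and the bounds on $b^{(i)}$.

4. Since $\partial_tv\ge0$ and $v\ge0$, we have $\partial_x(e^{2\mu x}\partial_xv)\ge2re^{2\mu x}$ for $x\ge b(t)$.
Integrating twice gives $v\gtrsim(x-b(t))^2$ for $x\le\sqrt T$.

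Let $b(t)\le x\le\sqrt t$. On $[x-\rho,x]$ we have $|\partial_x\log G|\lesssim1/\rho$. Therefore
\[
\rho^2G(t,x)\lesssim\int_0^\rho\sigma x'\,G(t,x-x')\ud x'\le\bar c(t,x)\le v(t,x)+rt ,
\]
where the last inequality uses \eqref{eq:ident} and $\bar u\le u$. This completes the proof of \eqref{eq:vG}.
\end{proof}

\end{document}
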